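\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Heavy degenerate induced subgraphs of a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every vertex-weighted bipartite planar graph has an induced forest carrying half of the weight, and every vertex-weighted planar graph has an induced outerplanar subgraph carrying half of the weight. We prove that the constant $1/2$ is best possible in both statements. Thus the supremum of the fractional vertex-arboricity of bipartite planar graphs is exactly $2$. This disproves a conjecture of Bonamy, Kardo\v{s}, Kelly and Postle. We also prove that every planar graph can be partitioned into three linear forests, any two of which induce a $3$-degenerate graph.
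\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. Equivalently, it has no subgraph of minimum degree greater than $d$. A \emph{weighting} of a graph $G$ is a function $w\colon V(G)\to\mathbb R_{\ge0}$ that is not identically zero. For a hereditary class $\mathcal P$, let
\[
\rho_{\mathcal P}(G)=\min_{w}\ \max\left\{\frac{w(S)}{w(V(G))}: S\subseteq V(G),\ G[S]\in\mathcal P\right\},
\]
where $w$ ranges over the weightings of $G$. We write $\rho_d$ when $\mathcal P$ is the class of $d$-degenerate graphs, and $\rho_{\mathrm{op}}$ when it is the class of outerplanar graphs. By linear programming duality, $1/\rho_{\mathcal P}(G)$ is the least total weight of a fractional cover of $V(G)$ by sets inducing members of $\mathcal P$. In particular, $1/\rho_1(G)$ is the \emph{fractional vertex-arboricity} of $G$. So $\rho_{\mathcal P}$ is the best ratio that can be obtained by colouring, possibly fractionally, and taking the largest class.

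Gu, Kierstead, Oum, Qi and Zhu~\cite{GKOQZ} studied the unweighted problem. They write $\bar\alpha_d$ for the largest constant such that every $n$-vertex planar graph has a $d$-degenerate induced subgraph on at least $\bar\alpha_d n$ vertices. Several of the lower bounds in their survey come from colourings, and it is natural to ask whether colourings can reach the conjectured values. We first recall what is known.

For independent sets they can: the Four Colour Theorem and $K_4$ show that the answer is $1/4$ with or without weights.

For forests, Borodin's acyclic $5$-colouring theorem~\cite{Borodin} gives $\rho_1(G)\ge2/5$ for every planar graph $G$. Albertson and Berman~\cite{AB} conjectured that $\bar\alpha_1=1/2$. This was disproved in 2026; see \cite{CGJ,Jung,Makarov}. For bipartite planar graphs, Akiyama and Watanabe~\cite{AW} conjectured that the unweighted ratio is $5/8$, the value for the cube, and Wang, Xie and Yu~\cite{WXY} proved that it is at least $4/7$. Bonamy, Kardo\v{s}, Kelly and Postle~\cite{BKKP} conjectured that both conjectures extend to fractional vertex-arboricity. In the bipartite case, their conjecture says that $\rho_1(G)\ge5/8$ for every bipartite planar graph $G$. The bound $\rho_1(G)\ge 1/2$ holds for all triangle-free planar graphs, because they are $3$-degenerate and can therefore be split greedily into two induced forests.

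For $d=2$, it is conjectured in~\cite{GKOQZ} that $\bar\alpha_2=2/3$. Much of the work in this direction looks for induced subgraphs that are outerplanar, and hence $2$-degenerate; see~\cite{DF}. Chartrand, Geller and Hedetniemi~\cite{CGH} showed that a planar graph can be split into two induced outerplanar graphs, so $\rho_{\mathrm{op}}(G)\ge1/2$. Without weights, Bose, Dujmovi\'c, Houdrouge, Morin and Odak~\cite{BDHMO} raised this ratio to $11/21$.

Our main theorem shows that neither improvement over $1/2$ survives the introduction of weights.

\begin{theorem}\label{main0}
For every integer $t\ge2$ and every $\varepsilon>0$, there is a $2$-degenerate bipartite planar graph $G$ with a weighting $w$ such that
\[
w(S)\le\left(\tfrac12+\varepsilon\right)w(V(G))
\]
whenever $G[S]$ has no subgraph isomorphic to $K_{2,t}$.
\end{theorem}

Forests contain no $K_{2,2}$ and outerplanar graphs contain no $K_{2,3}$. Together with the two partitions mentioned above, this determines the weighted constants.

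\begin{corollary}\label{exact}
Each of the following is equal to $1/2$:
\begin{enumerate}[label=(\alph*),nosep]
\item the infimum of $\rho_1(G)$ over bipartite planar graphs $G$;
\item the infimum of $\rho_1(G)$ over triangle-free planar graphs $G$;
\item the infimum of $\rho_{\mathrm{op}}(G)$ over planar graphs $G$.
\end{enumerate}
\end{corollary}

Thus the fractional form of the Akiyama--Watanabe conjecture is false, and it stays false when $5/8$ is replaced by any constant greater than $1/2$. Every argument that beats $1/2$ in one of these three problems must use some restriction on the weights.

We also determine how quickly the limit is approached as the maximum degree grows. Let $\bar\rho(\Delta)$ be the infimum of $\rho_1(G)$ over bipartite planar graphs of maximum degree at most $\Delta$.

\begin{theorem}\label{degree}
For every integer $\Delta\ge5$,
\[
\frac12+\frac1{2(\Delta+65)}\le\bar\rho(\Delta)\le\frac12+\frac1{2(\Delta-4)}.
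\]
In particular, $\bar\rho(\Delta)=\frac12+\frac1{2\Delta}+O(\Delta^{-2})$.
\end{theorem}

For $d=3$, it is proved in~\cite{GKOQZ} that $\bar\alpha_3\ge3/4$ and conjectured that $\bar\alpha_3=5/6$. That proof counts vertices and gives no weighted bound. Three classes of an acyclic $5$-colouring induce a $3$-degenerate graph, which gives $\rho_3(G)\ge3/5$. We improve this by strengthening the theorem of Poh~\cite{Poh} and Goddard~\cite{Goddard} that planar graphs can be split into three induced linear forests.

\begin{theorem}\label{three}
The vertex set of every planar graph $G$ can be partitioned into three sets such that each induces a linear forest and the union of any two induces a $3$-degenerate graph. Consequently $\rho_3(G)\ge2/3$.
\end{theorem}

These results concern the weighted problems only. They do not settle the conjectures $\bar\alpha_2=2/3$ and $\bar\alpha_3=5/6$ or the conjecture of Akiyama and Watanabe, and they do not improve the known unweighted bounds. The graphs in Theorem~\ref{main0} are $2$-degenerate, so they are no obstacle to a positive answer to the next question. Such an answer would imply $\bar\alpha_2=2/3$.

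\begin{question}
Can the vertex set of every planar graph be partitioned into three sets such that the union of any two induces a $2$-degenerate graph?
\end{question}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:main} we state and prove a quantitative form of Theorem~\ref{main0}. Theorems~\ref{degree} and~\ref{three} are proved in Sections~\ref{sec:degree} and~\ref{sec:three}.

\section{Notation}\label{sec:notation}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. For disjoint vertex sets $X$ and $Y$, the number of edges between them is $\|X,Y\|$. A \emph{linear forest} is a disjoint union of paths. A path $P$ is \emph{isometric} in $G$ if any two of its vertices are at the same distance in $P$ as in $G$. An isometric path is induced, and its subpaths are isometric.

A \emph{near triangulation} is a $2$-connected plane graph whose bounded faces are all triangles. Its outer cycle is denoted by $\mathbf B(G)$, and the vertices not on this cycle are \emph{interior}. For a cycle $C$ of a plane graph, $\operatorname{int}[C]$ is the subgraph drawn in the closed disc bounded by $C$.

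We use three consequences of Euler's formula. A planar graph with $n\ge1$ vertices has fewer than $3n$ edges. A bipartite planar graph with $n\ge3$ vertices has at most $2n-4$ edges. An outerplanar graph with $n\ge2$ vertices has at most $2n-3$ edges.

\section{Main result}\label{sec:main}

Our graphs consist of nested copies of $K_{2,2k}$. Such copies are a standard device in acyclic colouring; for example, Kostochka and Mel'nikov~\cite{KM} used them to construct bipartite planar graphs with no acyclic $4$-colouring. Here we nest them to a large depth and give every level the same weight. A set that takes both vertices of a pair must miss almost all of their common neighbours on the next level. So whatever it gains over one half on one level is almost entirely lost on the next.

\begin{definition}
For positive integers $k$ and $h$, the graph $G_{k,h}$ has vertex set $V_1\cup\dots\cup V_h$. Each \emph{level} $V_i$ is partitioned into $k^{i-1}$ sets of size two, called \emph{pairs}. The level $V_1$ is a single pair. For $i<h$ and each pair $\{u,v\}$ of $V_i$, we put $2k$ new vertices $x_1,\dots,x_{2k}$ into $V_{i+1}$ and join each of them to both $u$ and $v$. The sets $\{x_{2j-1},x_{2j}\}$ with $1\le j\le k$ are pairs of $V_{i+1}$, and we call them the \emph{children} of $\{u,v\}$. There are no other edges.

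The weighting $w_{k,h}$ gives each vertex of $V_i$ the weight $1/|V_i|$. The total weight is $h$.
\end{definition}

\begin{lemma}\label{planar}
The graph $G_{k,h}$ is planar, bipartite and $2$-degenerate, and its maximum degree is at most $2k+2$.
\end{lemma}
\begin{proof}
Every edge joins two consecutive levels. Every vertex has at most two neighbours on the previous level and at most $2k$ on the next. This proves everything except planarity.

We show by induction on $h$ that $G_{k,h}$ has a plane drawing in which the pairs of $V_h$ are assigned distinct faces, each incident with both vertices of its pair. This is clear for $h=1$. Suppose we have such a drawing, and let $F$ be the face assigned to a pair $\{u,v\}$ of $V_h$. Draw the paths $ux_1v,\dots,ux_{2k}v$ side by side in $F$, in this order and with nothing between consecutive paths. Each cycle $ux_{2j-1}vx_{2j}u$ then bounds a face, which we assign to $\{x_{2j-1},x_{2j}\}$. Doing this for all pairs of $V_h$ gives the required drawing of $G_{k,h+1}$.
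\end{proof}

\begin{theorem}\label{main}
Let $k\ge t\ge2$ and $h\ge1$. If $S\subseteq V(G_{k,h})$ and $G_{k,h}[S]$ has no subgraph isomorphic to $K_{2,t}$, then
\begin{equation}\label{mb}
\frac{w_{k,h}(S)}{h}\le\frac12+\frac{t-1}{2(2k-t+1)}+\frac1{2h}.
\end{equation}
\end{theorem}
\begin{proof}
Call a pair \emph{full} if it is contained in $S$, and \emph{empty} if it is disjoint from $S$. Let $r_i$ and $z_i$ be the proportions of the pairs of $V_i$ that are full and empty, respectively. Every other pair has exactly one vertex in $S$. Hence
\begin{equation}\label{level}
w_{k,h}(S\cap V_i)=r_i+\frac{1-r_i-z_i}{2}=\frac12+\frac{r_i-z_i}{2}.
\end{equation}

Let $i<h$. The two vertices of a full pair of $V_i$ have at most $t-1$ common neighbours in $S$. So at least $k-t+1$ of the $k$ children of this pair are empty. Put $\eta=(t-1)/k$. Since $V_{i+1}$ has $k$ times as many pairs as $V_i$, we obtain
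\[
z_{i+1}\ge(1-\eta)r_i.
\]
Let $R=r_1+\dots+r_{h-1}$ and $Z=z_1+\dots+z_h$. Summing over $i<h$ gives $Z\ge(1-\eta)R$. Also $R+Z\le h$, because $r_i+z_i\le1$ for each $i$. Therefore $R\le h/(2-\eta)$, and
\[
\sum_{i=1}^h(r_i-z_i)=r_h+R-Z\le1+\eta R\le1+\frac{\eta h}{2-\eta}=1+\frac{(t-1)h}{2k-t+1}.
\]
Now \eqref{mb} follows by summing \eqref{level} over all levels and dividing by $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main0}]
Choose $k\ge t$ and $h$ so large that the last two terms of \eqref{mb} have sum at most $\varepsilon$. Apply Lemma~\ref{planar} and Theorem~\ref{main}.
\end{proof}

For a specific counterexample to the conjecture in~\cite{BKKP}, take $t=2$, $k=3$ and $h=21$. The graph $G_{3,21}$ has maximum degree $8$, and
\[
\rho_1(G_{3,21})\le\frac12+\frac1{10}+\frac1{42}=\frac{131}{210}<\frac58.
\]

\section{Graphs of bounded degree}\label{sec:degree}

In this section we prove Theorem~\ref{degree}. For the lower bound, we keep one side of the bipartition and add about a $1/\Delta$ share of the other side. Throughout, $G$ is a bipartite planar graph with sides $A$ and $B$ and maximum degree at most $\Delta$, where $\Delta\ge1$.

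\begin{lemma}\label{euler}
Let $X$ be a nonempty subset of one side of $G$. Let $Y$ be the set of vertices that have at least three neighbours in $X$. Then $\|X,Y\|<6|X|$.
\end{lemma}
\begin{proof}
We may assume that $Y\ne\emptyset$. Put $e=\|X,Y\|$. Then $|Y|\le e/3$, and so
\[
e\le2(|X|+|Y|)-4\le2|X|+\tfrac23e-4.
\]
Thus $e\le6|X|-12$.
\end{proof}

\begin{lemma}\label{order}
There is an ordering of $B$ such that, for each $b\in B$, at most five vertices of $N(b)$ have two or more neighbours earlier than $b$.
\end{lemma}
\begin{proof}
We construct the ordering backwards. Let $X\ne\emptyset$ be the set of vertices of $B$ not yet placed, and define $Y$ as in Lemma~\ref{euler}. Some $b\in X$ has at most five neighbours in $Y$. Place $b$ after all other vertices of $X$. Every vertex of $N(b)$ with two neighbours earlier than $b$ belongs to $Y$.
\end{proof}

\begin{lemma}\label{partition}
The set $A$ can be partitioned into $\Delta+65$ sets $A_i$, some possibly empty, such that each $G[A_i\cup B]$ is a forest.
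\end{lemma}
\begin{proof}
Order $B$ as in Lemma~\ref{order}. For $b\in B$, let $S(b)$ be the set of vertices in $N(b)$ with exactly one neighbour earlier than $b$. Let $T(b)$ be the set of those with at least two. Then $|S(b)|\le\Delta$ and $|T(b)|\le5$. The sets $S(b)$ are pairwise disjoint, since $a\in S(b)$ means that $b$ is the second neighbour of $a$ in the ordering.

Let $J$ be the graph on $A$ in which, for each $b\in B$, every vertex of $T(b)$ is joined to all other vertices of $N(b)$. We claim that $J$ is $65$-degenerate. Let $X\subseteq A$ be nonempty. Each edge of $J[X]$ arises from a vertex $b$ with at least two neighbours in $X$.
\begin{itemize}
\item The edges arising from vertices $b$ with exactly two neighbours in $X$ form a simple graph on $X$ that has a subdivision in $G$. This graph is planar, so there are fewer than $3|X|$ such edges.
\item A vertex $b$ with at least three neighbours in $X$ gives rise to at most $5|N(b)\cap X|$ edges of $J[X]$. By Lemma~\ref{euler}, there are fewer than $30|X|$ such edges in total.
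\end{itemize}
So $\|J[X]\|<33|X|$, and $J[X]$ has a vertex of degree at most $65$. This proves the claim.

Form $J'$ from $J$ by making each $S(b)$ a clique. Each vertex gains at most $\Delta-1$ neighbours. Hence $J'$ is $(\Delta+64)$-degenerate, and it has a proper colouring with $\Delta+65$ colours. Let the sets $A_i$ be the colour classes. For every $b$, the set $S(b)\cup T(b)$ is a clique of $J'$, so it has at most one vertex in each $A_i$.

Suppose that $G[A_i\cup B]$ has a cycle $C$. Let $b$ be the latest vertex of $B$ on $C$, and let $a$ and $a'$ be its two neighbours on $C$. Each of $a$ and $a'$ has a neighbour on $C$ that is earlier than $b$. So both lie in $A_i\cap(S(b)\cup T(b))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
Let $w$ be a weighting of $G$ with total weight $1$, and put $q=\Delta+65$. By symmetry we may assume that $w(A)\le1/2$. Among the sets given by Lemma~\ref{partition}, choose $A_i$ with $w(A_i)\ge w(A)/q$. The forest $G[A_i\cup B]$ has weight at least
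\[
1-\left(1-\frac1q\right)w(A)\ge\frac12+\frac1{2q}.
\]
This proves the lower bound.

The upper bound is trivial for $\Delta=5$. For $\Delta\ge6$, let $k=\lfloor(\Delta-2)/2\rfloor$. Then $k\ge2$ and $2k-1\ge\Delta-4$. By Lemma~\ref{planar}, $G_{k,h}$ has maximum degree at most $\Delta$. Theorem~\ref{main} with $t=2$ gives
\[
\bar\rho(\Delta)\le\rho_1(G_{k,h})\le\frac12+\frac1{2(\Delta-4)}+\frac1{2h}.
\]
Now let $h$ tend to infinity.
\end{proof}

\section{Three linear forests}\label{sec:three}

In this section we prove Theorem~\ref{three}. As in~\cite{Poh}, we repeatedly separate two monochromatic boundary paths by a path of the third colour. We take all the paths to be isometric, as van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS} did in their work on generalised colouring numbers. What we add is a count of the edges between two such paths.

\begin{definition}
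A \emph{frame} is a triple $(G,P,Q)$ such that $G$ is a near triangulation, $P$ and $Q$ are disjoint nonempty subpaths of $\mathbf B(G)$ that together contain all its vertices, $P$ is isometric in $G-V(Q)$, and $Q$ is isometric in $G-V(P)$.
\end{definition}

\begin{lemma}\label{frame}
Let $(G,P,Q)$ be a frame. Give the vertices of $P$ colour $1$ and those of $Q$ colour $2$. Then the interior vertices can be coloured with $1$, $2$ and $3$ so that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item No interior vertex has the same colour as one of its neighbours on $\mathbf B(G)$, and the interior vertices of each colour induce a linear forest.
\item If a subgraph $K$ of $G$ uses at most two colours and contains an interior vertex of $G$, then $K$ contains an interior vertex $v$ of $G$ with $d_K(v)\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|G|$. We may assume that $G$ has an interior vertex.

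\medskip\noindent
\emph{Case 1: $\mathbf B(G)$ has a chord.} Since $P$ and $Q$ are induced, the chord joins $P$ to $Q$. It splits $G$ into two smaller near triangulations $G_1$ and $G_2$, and each $(G_i,P\cap G_i,Q\cap G_i)$ is a frame. Colour both by induction. Every interior vertex of $G$ is interior to one $G_i$ and has all its incident edges in that $G_i$. So (a) and (b) hold for $G$.

\medskip\noindent
\emph{Case 2: $\mathbf B(G)$ has no chord.} Write $P=p_1\cdots p_s$ and $Q=q_1\cdots q_t$, where $p_1q_1$ and $p_sq_t$ are the two remaining edges of $\mathbf B(G)$. Let $p_1q_1z$ and $p_sq_tz'$ be the bounded faces on these edges. As there is no chord and $G$ has an interior vertex, $z$ and $z'$ are interior. The interior neighbours of each boundary vertex form a path, and the paths belonging to consecutive boundary vertices meet. Hence $G-V(\mathbf B(G))$ contains a path from $z$ to $z'$. Let $R$ be a shortest one, and give its vertices colour $3$.

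Let $C_P$ be the union of $P$, $R$ and the edges $p_1z$ and $p_sz'$. If $|P|=|R|=1$, then $C_P$ is a single edge and we put $G_P=C_P$. Otherwise $C_P$ is a cycle and we put $G_P=\operatorname{int}[C_P]$. In the latter case $(G_P,P,R)$ is a frame, because
\[
G_P-V(R)\subseteq G-V(Q)\quad\text{and}\quad G_P-V(P)\subseteq G-V(\mathbf B(G)).
\]
As $G_P$ avoids $Q$, we can colour its interior vertices by induction, with the roles of colours $2$ and $3$ exchanged. Define $G_Q$ in the same way, and colour it with the roles of colours $1$ and $3$ exchanged.

The graph $G$ is the union of $G_P$, $G_Q$ and the edges $p_1q_1$ and $p_sq_t$. An interior vertex of $G$ that is not on $R$ is interior to $G_P$ or to $G_Q$, and all its incident edges lie in that graph. Since $R$ is an induced path and colour $3$ does not appear on $\mathbf B(G)$, property (a) follows.

Let $K$ be as in (b). If $K$ contains an interior vertex of $G_P$ or of $G_Q$, then we are done by induction. Otherwise $K$ meets $R$ and has all its vertices on $P$, $Q$ and $R$. As $K$ uses at most two colours, we may assume by symmetry that $V(K)\subseteq V(P)\cup V(R)$.

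Let $R'$ be a maximal subpath of $R$ whose vertices all lie in $K$, and put $k=|R'|$. Suppose that every vertex of $R'$ has degree at least $4$ in $K$. Since $R$ is induced,
\begin{equation}\label{cross}
\|V(R'),V(P)\|\ge4k-2(k-1)=2k+2.
\end{equation}
Let $P'$ be the smallest subpath of $P$ that contains all neighbours of $R'$ on $P$. The ends of $P'$ are joined by a walk through $R'$ of length at most $k+1$, and this walk avoids $Q$. As $P$ is isometric in $G-V(Q)$, we have $|P'|\le k+2$.

The graph $G[V(P')\cup V(R')]$ is contained in $G_P$, and all its vertices lie on $C_P$. So it is outerplanar, and
\[
\|V(R'),V(P)\|\le2(k+|P'|)-3-(k-1)-(|P'|-1)=k+|P'|-1\le2k+1.
\]
This contradicts \eqref{cross}. Thus some vertex of $R'$ has degree at most $3$ in $K$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By adding vertices and edges, we may assume that $G$ is a plane triangulation with outer cycle $xyzx$. Apply Lemma~\ref{frame} with $P=x$ and $Q=yz$. By (a), each colour class induces a linear forest.

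Let $K$ be a non-null subgraph that uses at most two colours. If $K$ contains an interior vertex, then it has a vertex of degree at most $3$ by (b). Otherwise $|K|\le3$, and the same conclusion holds. So any two colour classes induce a $3$-degenerate graph. For every weighting, the two heaviest classes carry at least two thirds of the weight.
\end{proof}

\end{document}
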